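\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb C}
\nc{\BV}{\mathbb V}
\nc{\BL}{\mathbb L}
\nc{\CC}{\mathcal C}
\nc{\CO}{\mathcal O}
\nc{\fg}{\mathfrak g}
\nc{\fn}{\mathfrak n}
\nc{\fm}{\mathfrak m}
\nc{\fZ}{\mathfrak Z}
\nc{\hg}{\widehat{\mathfrak g}}
\nc{\cG}{\check G}
\nc{\cg}{\check{\mathfrak g}}
\nc{\cb}{\check{\mathfrak b}}
\nc{\cn}{\check{\mathfrak n}}
\nc{\wt}{\widetilde}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\ep}{\epsilon}
\nc{\ppart}{(\!(t)\!)}
\nc{\crit}{{\on{crit}}}
\nc{\unr}{{\on{unr}}}
\nc{\reg}{{\on{reg}}}
\nc{\Op}{\on{Op}}
\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}
\nc{\Spec}{\on{Spec}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Res}{\on{Res}}
\nc{\id}{\on{id}}
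\nc{\ad}{\on{ad}}
\nc{\gmod}{\hg_\crit\text{-}\mathrm{mod}}
\nc{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Spherical modules and projective covers]{Spherical modules at the
critical level via projective covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frenkel and Gaitsgory proved that the quantum Drinfeld--Sokolov reduction
identifies spherical modules of critical level over an affine Kac--Moody
algebra with quasi-coherent sheaves on the ind-scheme of unramified opers.
We give a short proof of this theorem. Like theirs, it starts from the known
results on the center and on Weyl modules. The rest is a dimension count for
truncated projective covers: BGG reciprocity gives an upper bound, the Poisson
bracket on the center gives a lower bound, and the two agree. The argument
needs no chiral algebras, no geometric Satake equivalence and no computation
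of Ext groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple simply-connected complex algebraic group and $\cG$ its
Langlands dual. The local geometric Langlands correspondence, proposed by
Frenkel and Gaitsgory in \cite{FG2}, seeks to describe categories with an
action of $G\ppart$ in terms of $\cG$-local systems on the punctured disc. Its
main testing ground is the category $\gmod$ of modules of critical level over
the affine Kac--Moody algebra $\hg$. The center of this category is the algebra
of functions on the ind-scheme $\Op$ of $\cG$-opers on the punctured disc. One
expects integrability conditions on a module to match conditions on the
ramification of the opers in its support.

\subsection{The spherical case}

A module is called \emph{spherical} if the action of $\fg[[t]]$ on it comes
from an algebraic action of $G[[t]]$. Such modules are the counterparts of
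unramified representations of a $p$-adic group. They should therefore
correspond to the ind-subscheme $\Op^\unr\subset\Op$ of opers whose underlying
local system is trivial. This was established in \cite{FGS}, and our purpose is
to give a simpler proof.

\medskip

\noindent{\bf Main Theorem} (Frenkel--Gaitsgory). {\em The quantum
Drinfeld--Sokolov reduction is exact on the category $\gmod^{G[[t]]}$ of
spherical modules, and it defines an equivalence}
$$\gmod^{G[[t]]}\simeq\QCoh(\Op^\unr).$$

\smallskip

The equivalence is linear over the center. Hence the spherical modules with a
given central character form the category of vector spaces if that character is
an unramified oper, and the zero category otherwise.

\subsection{Earlier proofs}

We know of two proofs. The original one \cite{FGS} determines the bimodule
structure of the chiral algebra of differential operators on $G$, and deduces
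from it all the self-Exts of the Weyl modules. It relies on the support theorem
of \cite{FG3}, which comes from fusion and convolution on the affine
Grassmannian. It also relies on the renormalized chiral algebroid, the version
of Kashiwara's theorem, and the argument of Sect.~8 of \cite{FG1}. The second
proof \cite{GLC} derives the theorem from the derived Satake equivalence and
Raskin's affine Skryabin theorem \cite{Ra}. (That paper also proves a
factorization version, which we do not consider.)

The proof below uses none of these tools, and it recovers the support theorem.
Apart from standard facts on category $\CO$, it takes three things as known,
all of which are also taken as known in \cite{FGS}:
\begin{itemize}
\item the Feigin--Frenkel isomorphism, with its Poisson structure
(Theorem~\ref{FF});
\item the decomposition \eqref{decomp} of $\Op^\unr$ into components;
\item the endomorphisms and the Drinfeld--Sokolov reduction of a Weyl module
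(Theorems~\ref{weyl} and~\ref{DS weyl}).
\end{itemize}

\subsection{Structure of the proof}

Fix a Weyl module $\BV$, graded by loop rotation. Let $P_n$ be its projective
cover among graded modules living in degrees $\geq -n$. The $P_n$ together
represent an exact functor $F$ on all spherical modules. The main point is that
$F(P_n)$ is a quotient of the center $\fZ$. Let $r_k$ and $m_k$ be the
dimensions of $\End(\BV)$ and $F(\BV)$ in degree $k$. In Sect.~2 we prove that
$$\sum_{j=0}^n r_jr_{k+j}\ \leq\ \dim\,(\fZ/\on{Ann}P_n)_k\ \leq\
\dim F(P_n)_k\ \leq\ \sum_{j=0}^n m_jm_{k+j}.$$
The last inequality is BGG reciprocity. The first holds because each central
element twists a module into a self-extension, on which the center acts through
the Poisson bracket. A short induction gives $m_k=r_k$, so equality holds
throughout. In Sect.~3 we deduce formally that $F$ is an equivalence and that it
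coincides with the Drinfeld--Sokolov reduction.

The individual ideas are not new. Truncated projectives and BGG reciprocity for
Kac--Moody algebras are due to Rocha-Caridi and Wallach \cite{RW}; for category
$\CO$ at the critical level, see Arakawa and Fiebig \cite{AF}. Describing a
projective through the center follows the model of Soergel's Endomorphismensatz
\cite{So}. The derivations attached to central elements underlie the
renormalized enveloping algebra of \cite{BD,FG1}, and their link with
self-extensions appears in \cite{FG1,FT}. That $\Op^\unr$ is swept out by
Hamiltonian vector fields is remarked in \cite[Sect.~1.6]{FG3}. A comparison of
characters, for a different module, is also a step in \cite{FGS}, and our final
d\'evissage is close to the one there. What we believe to be new is the
two-sided estimate above and its use to prove the theorem.

\section{Projective modules at the critical level}

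\subsection{Notation}

All $\hg$-modules are discrete and of critical level, that is, they are
discrete modules over the completed enveloping algebra $\wt U$. Loop rotation
defines a grading with $\deg(\xi t^k)=-k$ for $\xi\in\fg$. We write $\fZ$ for
the center of $\wt U$ and $\fZ_d$ for its part of degree $d$. Throughout,
$\ep^2=0$.

Fix a non-zero invariant form $\kappa_0$ on $\fg$. The completed enveloping
algebra of level $\kappa_\crit+\ep\kappa_0$ is a flat deformation of $\wt U$.
For $z\in\fZ$ choose a lift $\wt z$ to it, homogeneous if $z$ is. The formula
$$[\wt z,\wt u]=\ep\,D_z(u),\qquad u\in\wt U,$$
where $\wt u$ is any lift of $u$, defines a continuous derivation $D_z$ of
$\wt U$. It has degree $d$ if $z\in\fZ_d$. The Poisson bracket on $\fZ$ is
$\{z,a\}=D_z(a)$.

An oper is an operator $\nabla=\partial_t+p_{-1}+v$, $v\in\cb\ppart$, taken up
to gauge transformations by $\check N\ppart$. Here $p_{-1}$ is the sum of the
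negative simple root vectors of $\cg$. We recall the Drinfeld--Sokolov bracket
\cite{DS}, which depends on an invariant form $(\,,)$ on $\cg$. Let $z$ be a
function on $\Op$ and $\nabla$ an oper over a ring $B$. The differential of $z$
at $\nabla$ has the form $\Res\,(u,\cdot)\,dt$ with $u\in\cg\otimes B\ppart$.
Gauge invariance means that $[\nabla,u]\in\cb\otimes B\ppart$, and the
Hamiltonian vector field of $z$ takes the value $[\nabla,u]$ at $\nabla$.

\begin{thm}[{\cite{FF}, \cite[Theorem 12.4]{F}}]\label{FF}
There is an isomorphism of topological algebras $\fZ\simeq\on{Fun}(\Op)$. It
commutes with loop rotation and, for a suitable form on $\cg$, preserves the
Poisson brackets.
\end{thm}

By the canonical form of opers, $\fZ$ is thus the completion of a polynomial
algebra in variables $S_{i,d}\in\fZ_d$, where $1\leq i\leq\on{rk}\fg$ and
$d\in\mathbb Z$. The completion is taken along the ideals
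$(S_{i,d})_{d<-N}$, $N\geq0$.

\subsection{Unramified opers}

A $B$-point of $\Op^\unr$ is an oper over $B$ which is gauge equivalent to
$\partial_t$ under $\cG\ppart$, locally on $\Spec B$. It is known (see
\cite[Sect.~2.9]{FG2} and \cite[Sect.~1.6]{FG3}) that
\begin{equation}\label{decomp}
\Op^\unr=\bigsqcup_\la\,\Op^{\unr,\la},
\end{equation}
where $\la$ runs over the dominant integral weights of $\fg$. Here
$\Op^{\unr,\la}$ is a formal subscheme of $\Op$, and its reduced scheme is the
closed subscheme $\Op^{\reg,\la}\subset\Op$ of $\la$-regular opers. Let
$I_\la\subset\fZ$ be the ideal of $\Op^{\reg,\la}$. Since the union is disjoint,
the ideals $I_\la$ are pairwise comaximal.

From now on we fix $\la$ and put
$$Y=\Op^{\unr,\la},\qquad I=I_\la,\qquad R=\fZ/I.$$
Call an ideal $K\subset I$ \emph{admissible} if it is open, stable under loop
rotation, and $\Spec(\fZ/K)\subset Y$. Then $\fZ/K$ is graded and $I/K$ consists
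of nilpotent elements. Since $Y$ is stable under loop rotation, any map from an
affine scheme to $Y$ factors through $\Spec(\fZ/K)$ for some admissible $K$. In
particular, a finite intersection of admissible ideals is admissible.

As in \cite{FGS}, quasi-coherent sheaves are understood as discrete
$\fZ$-modules. Thus $\QCoh(Y)$ consists of the $\fZ$-modules in which every
element is killed by an admissible ideal, and $\QCoh(\Op^\unr)$ is the product
of these categories over all $\la$.

\begin{lem}\label{leaf}
{\em (a)} For $z\in\fZ$ and an admissible $K$, there is an admissible $K'$ with
$\{z,K'\}\subset K$.

{\em (b)} Every tangent vector to $Y$ at a $\C$-point is the value of the
Hamiltonian vector field of some $z\in\fZ$.
\end{lem}

\begin{proof}
(a) Let $\nabla$ be the tautological oper over $\fZ/K$. The homomorphism
$\fZ\to(\fZ/K)[\ep]$ given by $a\mapsto a+\ep\{z,a\}$ is the oper
$\nabla+\ep[\nabla,u]$. This oper is obtained from $\nabla$ by the gauge
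transformation $1-\ep u$, so it is a point of $Y$. Hence the homomorphism kills
an admissible ideal.

(b) Write the tangent vector as $\nabla+\ep v$ with $v\in\cb\ppart$. Both
$\nabla$ and $\nabla+\ep v$ are trivial local systems over $\C[\ep]$, so they
differ by a gauge transformation. Its reduction modulo $\ep$ is an automorphism
of $\nabla$. After dividing by that automorphism, it becomes $1-\ep u$, so that
$v=[\nabla,u]$. Since $v\in\cb\ppart$, the functional $\Res\,(u,\cdot)\,dt$
kills $[\nabla,\cn\ppart]$, and so it is a cotangent vector to $\Op$. It is
therefore the differential of a convergent linear combination $z$ of the
$S_{i,d}$.
\end{proof}

\subsection{Weyl modules}

Let $V^\la$ be the irreducible $G$-module of highest weight $\la$. The Weyl
module $\BV=\BV^\la$ is induced from the $\fg[[t]]$-module $V^\la$, placed in
degree $0$. The following result is \cite[Theorem 1]{FGW}; a short independent
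proof is given in \cite{FFR}.

\begin{thm}\label{weyl}
The map $\fZ\to\End(\BV^\la)$ is surjective, with kernel $I_\la$.
\end{thm}

Consequently $R$ has finite-dimensional graded components, with $R_0=\C$ and
$R_k=0$ for $k<0$. We set $r_k=\dim R_k$.

A finitely generated spherical module is generated by a finite-dimensional
representation of $G[[t]]$. It therefore has a finite filtration by quotients of
Weyl modules, and is killed by a product of ideals $I_\mu$. By the Chinese
remainder theorem,
$$\gmod^{G[[t]]}=\prod_\mu\CC^\mu,$$
where $\CC^\mu$ consists of the spherical modules in which every vector is
killed by a power of $I_\mu$. Any non-zero spherical module receives a non-zero
map from a Weyl module. For an object of $\CC^\la$, that Weyl module can only be
$\BV$.

\subsection{Truncated projective covers}

Let $\CO$ be the category of $\mathbb Z$-graded $\hg$-modules which are bounded
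below and have finite-dimensional components. Its morphisms are the maps of
degree $0$, and we denote them by $\Hom_0$. Objects of $\CO$ are automatically
spherical, because $G$ is simply connected and $t\fg[[t]]$ lowers the degree.
Let $\CO_{\geq j}$ consist of the modules living in degrees $\geq j$. Define
shifts by $M\sh{j}_k=M_{k-j}$, and let $\BL$ be the simple graded quotient
of $\BV$.

\begin{lem}\label{proj}
There are graded modules $P_n\in\CC^\la$ and surjections
$\cdots\to P_2\to P_1\to P_0=\BV$ of degree $0$ with the following properties.

{\em (a)} The module $P_n$ is generated in degree $0$, is a projective object
of $\CO_{\geq-n}$, and has $\BL$ as its unique simple graded quotient. It is the
largest quotient of $P_{n+1}$ lying in $\CO_{\geq-n}$.

{\em (b)} The functor $F(M)=\varinjlim\Hom(P_n,M)$, from spherical modules to
$\fZ$-modules, is exact and commutes with direct sums. It kills no non-zero
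object of $\CC^\la$.
\end{lem}

\begin{proof}
Take the quotient of $U(\fg[t])\otimes_{U(\fg)}V^\la$ by its part of degree
$<-n$. This is a finite-dimensional $\fg[[t]]$-module; let $Q_n\in\CO_{\geq-n}$
be the induced $\hg$-module. A map $Q_n\to M$ is the same as a $\fg$-map
$V^\la\to M$ whose image is killed by the part of $U(t\fg[t])$ of degree $<-n$.
Hence
\begin{align*}
\Hom_0(Q_n,M)&=\Hom_G(V^\la,M_0)&&\text{for }M\in\CO_{\geq-n},\\
\varinjlim\Hom(Q_n,M)&=\Hom_G(V^\la,M)&&\text{for spherical }M.
\end{align*}
The first formula shows that $Q_n$ is projective in $\CO_{\geq-n}$ and is the
largest quotient of $Q_{n+1}$ in that category. We obtain surjections of
finite-dimensional algebras $\End_0(Q_{n+1})\to\End_0(Q_n)$.

Starting from $e_0=1\in\End_0(\BV)=\C$, lift successively to primitive
idempotents $e_n\in\End_0(Q_n)$, and put $P_n=e_nQ_n$. This module is
indecomposable in $\CO$ and surjects onto $\BV$, so it lies in $\CC^\la$. It is
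a finitely generated projective with local algebra $\End_0(P_n)$, so it has a
unique simple graded quotient. This proves (a).

By the second formula, $F$ is a direct summand of the functor
$\Hom_G(V^\la,-)$. Moreover, $F(M)$ contains $\Hom(\BV,M)$. This proves (b).
\end{proof}

For $M\in\CO$ the space $F(M)$ is graded, since the $P_n$ are finitely
generated. Part (a) gives
\begin{equation}\label{graded F}
F(M)_j=\Hom_0(P_n\sh j,M)\quad\text{if }M\in\CO_{\geq j-n},
\qquad\text{and}\qquad \dim F(M)_j=[M:\BL\sh j].
\end{equation}
Here multiplicities are defined by local composition series, as in
\cite[Sect.~9.6]{K}, and they depend only on the character of $M$ under
$G\times\mathbb G_m$. We set $m_k=\dim F(\BV)_k$, so that $m_0=1$ and $m_k=0$
for $k<0$.

\subsection{A description of the projective covers}

Let $J_n\subset\fZ$ be the annihilator of $P_n$, and put $A_n=\fZ/J_n$. The
ideals $I=J_0\supset J_1\supset\cdots$ are open and graded, and each contains a
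power of $I$. The algebra $A_n$ lives in degrees $\geq-n$. The map
$a\mapsto a\cdot\id$ embeds it into $F(P_n)$. The rest of this section proves
the following.

\begin{thm}\label{structure}
{\em (1)} The embedding $A_n\to F(P_n)$ is an isomorphism.

{\em (2)} The ideals $J_n$ are admissible, and every admissible ideal contains
one of them. In other words, $Y=\varinjlim\Spec A_n$.
\end{thm}

\subsection{The lower bound}

We begin with the effect of the Poisson bracket on the ideals $J_n$.

\begin{lem}\label{twist}
Let $z\in\fZ_d$ and $d^+=\max(d,0)$. Then $\{z,J_{n+d^+}\}\subset J_n$.
\end{lem}

\begin{proof}
Let $\wt U$ act on $E=P_n\oplus P_n\sh{-d}$ by
$$u\cdot(p,p')=(up,\ up'+D_z(u)p).$$
This is a discrete graded module, because $D_z$ is a continuous derivation of
degree $d$. It lies in $\CO_{\geq-n-d^+}$. By projectivity, the surjection
$P_{n+d^+}\to P_n$ lifts to $E$. So for every $p\in P_n$ there is a vector
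$(p,p')\in E$ killed by $J_{n+d^+}$. For $a\in J_{n+d^+}\subset J_n$ we get
$0=a\cdot(p,p')=(0,\{z,a\}p)$.
\end{proof}

Let $\chi:\fZ\to R\to R_0=\C$ be the point of $Y$ fixed by loop rotation.
Subtracting constants from the $S_{i,0}$, we may assume that $\chi$ kills all
the $S_{i,d}$. Then $S_{i,d}\in I$ for $d\leq0$.

Let $W=\bigoplus W_d$ be the linear span of the $S_{i,d}$, with the alternating
form $\omega(a,b)=\chi(\{a,b\})$. This form pairs $W_d$ with $W_{-d}$. It
vanishes on $W_0$, because $W_0\subset I$ and $\{W_0,I\}\subset I$ by
Lemma~\ref{twist}. We can therefore choose elements
$$x_s\in W_{d_s},\quad y_s\in W_{-d_s}\quad(d_s>0),
\qquad\omega(x_s,y_{s'})=\delta_{ss'},$$
which span a complement to the radical of $\omega$. There are finitely many of
them in each degree, and $\omega(x_s,x_{s'})=\omega(y_s,y_{s'})=0$ for reasons
of degree.

For a multi-index $\beta$ put $|\beta|=\sum\beta_s$ and
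$\|\beta\|=\sum\beta_sd_s$. Call a monomial $x^\al y^\beta$ \emph{$n$-bounded}
if $\|\beta\|\leq n$. Write $\ad(z)=\{z,\cdot\}$, fix an order on the indices
$s$, and define functionals on $\fZ$ by
$$\phi_{\al\beta}=\chi\circ\ad(y)^\al\circ\ad(x)^\beta.$$

\begin{lem}\label{independent}
The functionals $\phi_{\al\beta}$ with $\|\beta\|\leq n$ vanish on $J_n$. No
non-trivial linear combination of $n$-bounded monomials is killed by all of
them. In particular, the $n$-bounded monomials are linearly independent
in $A_n$.
\end{lem}

\begin{proof}
By Lemma~\ref{twist}, $\ad(x)^\beta$ maps $J_n$ into $J_0=I$, and each
$\ad(y_s)$ preserves $I$. This proves the first claim.

Suppose that $|\al'|+|\beta'|\geq|\al|+|\beta|$, and expand
$\phi_{\al\beta}(x^{\al'}y^{\beta'})$ by the Leibniz rule. A term vanishes
unless every factor of the monomial is differentiated, and then each factor is
differentiated exactly once. So the result is $\pm\al!\,\beta!$ if
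$(\al',\beta')=(\al,\beta)$, and $0$ otherwise. Given a non-trivial linear
combination, choose a monomial $x^\al y^\beta$ occurring in it with
$|\al|+|\beta|$ minimal. Then $\phi_{\al\beta}$ does not kill the combination.
\end{proof}

\begin{lem}\label{generate}
If $K$ is admissible, then the graded algebra $B=\fZ/K$ is bounded below and is
generated by the $x_s$ and $y_s$.
\end{lem}

\begin{proof}
Let $\fm\subset B$ be the ideal of $\chi$. The algebra $B$ is generated by the
$S_{i,d}$ with $d\geq-N$, for some $N$. Those with $d\leq0$ are finite in number
and nilpotent in $B$. Hence there is a constant $c$ such that $\fm^k$ lives in
degrees $\geq k-c$ for all $k$. So $B$ is bounded below, and it is generated by
any homogeneous elements that span $\fm/\fm^2$.

Let $a\in W$ lie in the radical of $\omega$. By continuity and the Leibniz rule,
$\chi(\{z,a\})=0$ for all $z\in\fZ$. By Lemma~\ref{leaf}(b), every tangent
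vector to $\Spec B$ at $\chi$ kills $a$, so $a\in\fm^2$. Thus the $x_s$ and
$y_s$ span $\fm/\fm^2$.
\end{proof}

The $y_s$ vanish in $R=A_0$. The last two lemmas, for $n=0$ and $K=I$, therefore
show that $R$ is the polynomial algebra in the $x_s$. It follows that
\begin{equation}\label{count}
\text{there are exactly }\ \sum_{j=0}^nr_jr_{k+j}\ \text{ $n$-bounded monomials
of degree $k$.}
\end{equation}

\subsection{The upper bound}

The next lemma is the half of BGG reciprocity that we need.

\begin{lem}\label{BGG}
We have $\dim F(P_n)_k\leq\sum_{j=0}^nm_jm_{k+j}$.
\end{lem}

\begin{proof}
Let $P^j\subset P_n$ be the submodule generated by the components of degree
$\leq-j$, so that $P^0=P_n$ and $P^{n+1}=0$. Put
$H=P_n/t^{-1}\fg[t^{-1}]P_n$. By the PBW theorem, the component of degree $-j$
of $P^j/P^{j+1}$ is $H_{-j}$. This component generates $P^j/P^{j+1}$ and is
killed by $t\fg[[t]]$. As we are in $\CC^\la$, it is a sum of copies of $V^\la$,
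say $c_j$ of them. So $P^j/P^{j+1}$ is a quotient of
$\BV\sh{-j}^{\oplus c_j}$, and by exactness
$\dim F(P_n)_k\leq\sum_{j=0}^nc_jm_{k+j}$.

Let $M\mapsto M^\vee$ be the contragredient duality of $\CO$, that is, the
graded dual twisted by the Chevalley anti-involution. It preserves characters.
The vectors of $P_n^\vee$ killed by $t\fg[[t]]$ form the dual of $H$. Hence, for
$0\leq j\leq n$,
$$c_j=\dim\Hom_0(\BV\sh{-j},P_n^\vee)=\dim\Hom_0(P_n\sh j,\BV^\vee)
=\dim F(\BV^\vee)_j=m_j,$$
where the last two equalities follow from \eqref{graded F}.
\end{proof}

\subsection{Proof of part (1)}

Lemma~\ref{independent}, formula \eqref{count} and Lemma~\ref{BGG} give, for all
$n\geq0$ and all $k$,
\begin{equation}\label{squeeze}
\sum_{j=0}^nr_jr_{k+j}\ \leq\ \dim(A_n)_k\ \leq\ \dim F(P_n)_k\ \leq\
\sum_{j=0}^nm_jm_{k+j}.
\end{equation}
It remains to show that $m_j=r_j$ for all $j$. This is clear for $j\leq0$.
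Assume it for $j\leq n$. Then the two ends of \eqref{squeeze} agree for $k<0$,
so
\begin{equation}\label{negative}
F(P_n)_k=\fZ_k\cdot\id\qquad\text{for }k<0.
\end{equation}

By \eqref{graded F}, an element of $F(\BV)_{n+1}$ is a map
$f:P_{n+1}\to\BV\sh{-n-1}$ of degree $0$. Let $M$ be its image. The map $f$ is
not surjective, since $\BL\sh{-n-1}$ is not a quotient of $P_{n+1}$. The lowest
component of a Weyl module is irreducible and generates it, so $M$ misses that
component. Thus $M\in\CO_{\geq-n}$, and $M$ is a quotient of $P_n$.

Central elements of negative degree kill $\BV$, and hence $M$. By
\eqref{negative} and the exactness of $F$, we get $F(M)_k=0$ for all $k<0$. On
the other hand, if $k$ is the lowest degree occurring in $M$, there is a
non-zero map $\BV\sh k\to M$, and so $F(M)_k\neq0$. Therefore
$M\in\CO_{\geq0}$, and $f$ factors through $P_0=\BV$.

We have shown that $F(\BV)_{n+1}=\End(\BV)_{n+1}$. By Theorem~\ref{weyl}, this
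means that $m_{n+1}=r_{n+1}$, which completes the induction. So
\eqref{squeeze} is a chain of equalities. This proves part (1), and it also
shows that \emph{the $n$-bounded monomials form a basis of $A_n$}. \qed

\subsection{Proof of part (2)}

There are finitely many $\beta$ with $\|\beta\|\leq n$. By repeated use of
Lemma~\ref{leaf}(a), there is an admissible $K$ such that
$\ad(x)^\beta K\subset I$ for all of them. Since the $\ad(y_s)$ preserve $I$,
the functionals $\phi_{\al\beta}$ with $\|\beta\|\leq n$ vanish on $K$.

Write an element of $K$ as $p+b$, where $p$ is a combination of $n$-bounded
monomials and $b\in J_n$. All these functionals kill $p$, so $p=0$ by
Lemma~\ref{independent}. Thus $K\subset J_n$, and $J_n$ is admissible.

Conversely, let $K$ be any admissible ideal. By Lemma~\ref{generate}, $\fZ/K$
lives in degrees $\geq-n$ for some $n$. The ideal $K'=K\cap J_n$ is admissible,
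and $\fZ/K'\subset\fZ/K\times A_n$ also lives in degrees $\geq-n$. So $y^\beta$
vanishes in $\fZ/K'$ when $\|\beta\|>n$. By Lemma~\ref{generate} again, $\fZ/K'$
is spanned by the $n$-bounded monomials. These are independent in its quotient
$A_n$, so $J_n=K'\subset K$. \qed

\section{The equivalence of categories}

\subsection{The Drinfeld--Sokolov functor}

Let $\psi$ be the character of $\fn\ppart$ which takes the value $1$ on
$e_\al t^{-1}$ for $\al$ simple, and the value $0$ on all other $e_\al t^k$. Put
$$\Psi^i(M)=H^{\frac\infty2+i}(\fn\ppart,\fn[[t]],M\otimes\psi).$$
This is the cohomology of a complex $M\otimes\Lambda^{\frac\infty2+\bullet}$, on
which $\fZ$ acts through $M$. So the $\Psi^i$ form a $\fZ$-linear cohomological
functor that commutes with direct limits. We need only one further fact about
it.

\begin{thm}[{\cite[Theorem 2 and Sect.~5]{FGW}}]\label{DS weyl}
We have $\Psi^i(\BV)=0$ for $i\neq0$, and $\Psi^0(\BV)\simeq R$ as a
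$\fZ$-module.
\end{thm}

Here is the precise form of the Main Theorem.

\begin{thm}\label{main}
For every spherical module $M$ we have $\Psi^i(M)=0$ for $i\neq0$. The functor
$\Psi^0$ is an equivalence of abelian categories
$\gmod^{G[[t]]}\to\QCoh(\Op^\unr)$.
\end{thm}

It follows that the reduction is t-exact on $D^+(\gmod^{G[[t]]})$, which is how
exactness is stated in \cite{FGS}. Indeed, a complex bounded below is the direct
limit of its bounded truncations.

\subsection{Strategy of the proof}

Both categories are products over $\la$, so it suffices to treat $\CC^\la$. We
first prove the following statement, and then show that $\Psi^0\simeq F$.

\begin{prop}\label{Morita}
The functor $F$ is a $\fZ$-linear equivalence $\CC^\la\to\QCoh(Y)$.
\end{prop}

\begin{proof}
By Theorem~\ref{structure}(2), $\QCoh(Y)$ consists of the $\fZ$-modules in which
every element is killed by some $J_n$. So $F$ takes values in $\QCoh(Y)$.

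Since $F$ is exact and commutes with direct sums, $F(J_nM)=J_nF(M)$. By
Theorem~\ref{structure}(1), for $n'\geq n$ the functor $F$ turns the surjection
$P_{n'}/J_nP_{n'}\to P_n$ into the identity of $A_n$. By Lemma~\ref{proj}(b),
this surjection is an isomorphism. Hence an element of $F(M)$ is killed by $J_n$
if and only if it lies in $\Hom(P_n,M)$. In other words,
\begin{equation}\label{ff}
\Hom(P_n,M)\simeq\Hom_\fZ(F(P_n),F(M)).
\end{equation}

For $M\in\CC^\la$, let $M'$ be the sum of the images of all maps $P_n\to M$.
Then $F(M')=F(M)$, so $M'=M$. Thus every object of $\CC^\la$ is the cokernel of
a map between direct sums of the $P_n$, and \eqref{ff} implies that $F$ is fully
faithful. Likewise, every object of $\QCoh(Y)$ is the cokernel of a map between
direct sums of the $A_n=F(P_n)$. So $F$ is essentially surjective.
\end{proof}

\subsection{Exactness}

Let $\Phi$ be a quasi-inverse of $F$, and put $T^i=\Psi^i\circ\Phi$. Since
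$\Phi(R)\simeq\BV$, Theorem~\ref{DS weyl} says that $T^0(R)\simeq R$ and
$T^i(R)=0$ for $i\neq0$.

Let $N$ be a finitely presented $R$-module. Since $R$ is a polynomial algebra,
$N$ is defined over a polynomial subalgebra in finitely many variables. So it
has a finite resolution $N^\bullet$ by free modules of finite rank. By
$\fZ$-linearity, $T^0(N^\bullet)\simeq N^\bullet$ as complexes. Therefore
$T^i(N)\simeq H^i(N^\bullet)=0$ for $i\neq0$. Passing to direct limits, we get
the same vanishing for all $R$-modules.

Each $J_n$ contains a power of $I$. Hence every object of $\QCoh(Y)$ is a direct
limit of finite successive extensions of $R$-modules. We conclude that $T^i=0$
for $i\neq0$, and so $T^0$ is exact.

\subsection{Completion of the proof of Theorem~\ref{main}}

By exactness, the maps $T^0(A_{n+1})\to T^0(A_n)$ are surjective. So a generator
$w_0$ of $T^0(A_0)\simeq R$ lifts to a compatible family $w_n\in T^0(A_n)$. For
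$N\in\QCoh(Y)$ we obtain a natural $\fZ$-linear map
$$N=\varinjlim\Hom_\fZ(A_n,N)\longrightarrow T^0(N),\qquad
f\mapsto T^0(f)(w_n).$$
It is an isomorphism for $N=R$. Both sides are exact in $N$ and commute with
direct limits. So it is an isomorphism for all $R$-modules, then for their
successive extensions, and then for all $N$.

Thus $\Psi^0\simeq F$ on $\CC^\la$, and the theorem follows from
Proposition~\ref{Morita}. \qed

\end{document}
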